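\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NMM}{\mathcal{M}^*}
\newcommand{\ii}{\boldsymbol{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rec}{\operatorname{Rec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fs}{\lfloor s\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Directional Recurrence for Ergodic Fractal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dym proved that the translation action of a non-deterministic ergodic CP distribution on the line is conservative. We determine when translations along a $k$-dimensional subspace of $\RR^d$ suffice. For a distribution of dimension $s$, every subspace is conservative if $s>d-k$, and almost every subspace is conservative if $s=d-k$ and the measures are not flat. If $s<d-k$, the conservative subspaces form a set of Hausdorff codimension at least $\lceil d-k-s\rceil$, and this is sharp for all $d,k$ and $s>0$. We also extend the discrete and continuous pointwise ergodic theorems.
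\end{abstract}

\section{Introduction}

An ergodic CP distribution (ECPD) describes a random measure whose law is unchanged when one magnifies around a typical point. The notion is due to Furstenberg \cite{furst}, and it has become a standard tool for studying projections and slices of fractal measures \cite{hochman,local,wu}.

The definition says nothing about translations. Nevertheless Dym \cite{dym}, adapting an argument of Host \cite{host}, showed that for an ECPD of positive dimension on $\RR$ the action of $\ZZ$ by translation and normalization is conservative. From this he deduced pointwise ergodic theorems. Our aim is to find out how few translations are needed for recurrence. We work in $\RR^d$ and allow only translations lying arbitrarily close to a given subspace $V$. This kind of directional recurrence was introduced by Johnson and \c{S}ahin \cite{JS} for infinite measure preserving actions (see also \cite{danilenko}). We show that for an ECPD it is governed by the dimension, with threshold the codimension of $V$. Dym's conservativity theorem is the case $V=\RR^d$, $d=1$.

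Most of the work lies below the threshold, where we find the optimal bound for the set of conservative subspaces. We will see that conservativity along $V$ fails exactly when the projection along $V$ of a typical (unbounded) measure is locally finite. The closest earlier results therefore concern projections. For a general set of dimension $s<d-k$, the Kaufman--Mattila bound \cite{mattila75} says that the $k$-planes along which dimension drops form a set of codimension at least $d-k-s$. Our bound for conservative planes rounds this number up to an integer. For planar ECPD, Wu \cite{wu} proved that projections have the expected dimension in all but countably many directions. This does not decide recurrence, since there can be uncountably many conservative directions when $s<1$. Our proof uses the local entropy averages of Hochman and Shmerkin \cite{local} and Hochman's inverse theorem \cite{inverse}. The idea of producing a convolution by perturbing the direction, and then applying an inverse theorem, appears in \cite{orponen,wu}. Here it has to be applied to overlaps which are too rare to affect the dimension.

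We fix terminology in Subsection~\ref{sub:term}, define the systems in Subsection~\ref{sub:ext}, and state the results in Subsection~\ref{sub:res}.

\subsection{Terminology}\label{sub:term}
\begin{enumerate}
\item We fix an integer $p\ge2$ and put $\Lambda=\{0,\dots,p-1\}^d$. Logarithms and entropies are in base $p$. We write $\ii=(i_n)_{n\in\ZZ}$ and $\ii_-=(i_n)_{n\le0}$. The pushforward of $\nu$ by $\rho$ is $\rho\nu$.
\item $G(d,k)$ is the space of $k$-dimensional linear subspaces of $\RR^d$. We always write $q=d-k$, so $\dim G(d,k)=kq$. The orthogonal projection with \emph{kernel} $V$ is $\pi_V:\RR^d\to V^\perp\cong\RR^q$.
\item A level $n$ cube is a half-open $p$-adic cube of side $p^{-n}$, and $[y]_n=p^{-n}\lfloor p^ny\rfloor$ coordinatewise. If $Y$ has law $\lambda$, then $H_n(\lambda)$ is the Shannon entropy $H([Y]_n)$. The \emph{component} $\lambda^{y,n}$ is $\lambda$ conditioned on the level $n$ cube containing $y$ and rescaled to the unit cube.
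\item We use the following standard facts without comment. The entropy $H([Y]_n\mid\CC)$ changes by $O(1)$ if $Y$ is perturbed by $O(p^{-n})$ or translated by a $\CC$-measurable vector. Also $H_n(\lambda*\lambda')\ge H_n(\lambda)-O(1)$.
\end{enumerate}

\subsection{Extended ECPS}\label{sub:ext}
We use the $d$-dimensional form of the definitions in \cite{dym}. For a Radon measure $\nu\ne0$ on $\RR^d$, let $\nu^*$ be $\nu$ divided by the first non-zero number among $\nu([1-n,n)^d)$, $n\ge1$. Let $\NMM$ be the space of such normalized measures, with the weak topology. For $i\in\Lambda$ let $\rho_i(y)=py-i$. The magnification map on $\NMM\times\Lambda^{\ZZ}$ is
\[ M(\nu,\ii)=\big((\rho_{i_1}\nu)^*,(i_{n+1})_{n\in\ZZ}\big). \]
The digits determine nested cubes
\[ I_0=[0,1)^d,\qquad I_n=\rho_{i_1}^{-1}\cdots\rho_{i_n}^{-1}I_0,\qquad I_{-n}=[0,p^n)^d-\sum_{0\le j<n}p^ji_{-j}. \]

\begin{definition}
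An (extended) ECPD is an $M$-invariant and ergodic probability distribution $Q$ on $\NMM\times\Lambda^\ZZ$ which is adapted, meaning that $\PP(i_1=j\mid\nu,\ii_-)=\nu(\rho_j^{-1}I_0)$, and for which $\nu$ is a.s.\ carried by $\bigcup_nI_{-n}$. The resulting dynamical system is an extended ergodic CP system (ECPS).
\end{definition}

The last requirement excludes mass that is never seen by zooming out. It holds for the canonical extension of any CP distribution \cite{hochman}, and it is automatic in the setting of \cite{dym}. We also write $Q$ for the marginals of $Q$.

Put $\mu=\nu|_{I_0}$ and $x=\sum_{n\ge1}i_np^{-n}$. Iterating adaptedness shows that, given $(\nu,\ii_-)$, the point $x$ has law $\mu$. The map $M^n$ replaces $\mu$ by $\mu^{x,n}$. The \emph{dimension} of $Q$ is $s=-\EE\log\nu(I_1)$. We have $\EE H_n(\mu)=sn$, and by the ergodic theorem
\begin{equation}\label{eq:smb}
\log\nu(I_n)=-sn+o(|n|)\quad\text{a.s., as }n\to\pm\infty .
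\end{equation}
The non-deterministic distributions of \cite{dym} are those with $s>0$. We call $Q$ \emph{flat} if there is a subspace $W$ such that a.e.\ $\nu$ is a multiple of Lebesgue measure on a translate of $W$.

\subsection{Results}\label{sub:res}
Let $t_z(y)=y-z$ and $t_z^*\nu=(t_z\nu)^*$. For a subspace $V$ let $V_r=\{z\in\ZZ^d:\dist(z,V)<r\}$.

\begin{definition}
$Q$ is \emph{conservative along} $V$ if, for every Borel $A\subseteq\NMM$ and every $r>0$, a.e.\ $\nu\in A$ satisfies $t_z^*\nu\in A$ for infinitely many $z\in V_r$. It is \emph{dissipative along} $V$ if, for every $r>0$, a set of full measure is a countable union of Borel sets $A$ such that each $\nu\in A$ has only finitely many such returns to $A$. We write $\Rec_k(Q)$ for the set of $V\in G(d,k)$ along which $Q$ is conservative.
\end{definition}

If $V$ is rational then $V_r=V\cap\ZZ^d$ for small $r$, so the first notion is conservativity of the action of this subgroup. Our main result is the following.

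\begin{theorem}\label{th:main}
Let $Q$ be an ECPD on $\RR^d$ of dimension $s$, let $1\le k\le d$, and put $q=d-k$. Along each $V\in G(d,k)$, $Q$ is either conservative or dissipative.
\begin{enumerate}
\item If $s>q$, then $Q$ is conservative along every $V$.
\item If $s=q$, then $Q$ is dissipative along $V$ if and only if $\pi_V\nu$ is a.s.\ a finite multiple of Lebesgue measure. Unless $Q$ is flat, it is conservative along almost every $V$.
\item If $s<q$, then
\[ \dim_H\Rec_k(Q)\le(k-1)q+\fs . \]
For all $p,d,k$ and every $0<s<q$, equality holds for some ECPD of dimension $s$.
\end{enumerate}
\end{theorem}

The flat case of part 2 is a true exception, since there $V$ is conservative exactly when $V\cap W\ne\{0\}$. In the plane, part 3 says that for $s<1$ the conservative directions have Hausdorff dimension zero. In contrast with Wu's theorem, neither exceptional set in Theorem~\ref{th:main} has to be countable.

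\begin{proposition}\label{prop:unc}
\begin{enumerate}
\item Some planar ECPD of dimension less than $1$ is conservative along uncountably many lines.
\item Some non-flat planar ECPD of dimension $1$ is dissipative along uncountably many lines.
\end{enumerate}
\end{proposition}

We have not determined how large the Hausdorff dimension of the null set in Theorem~\ref{th:main}(2) can be.

We note two consequences. The first is a simultaneous form of Dym's theorem on the line.

\begin{corollary}\label{cor:prod}
Let $Q_1,\dots,Q_d$ be base $p$ ECPD on $\RR$ whose dimensions satisfy $s_1+\dots+s_d>d-1$. Then $t_1^*\times\dots\times t_1^*$ is conservative with respect to $Q_1\times\dots\times Q_d$. This can fail when $d=2$ and $s_1=s_2=\frac12$.
\end{corollary}

The second concerns packing measure. Peres, Simon and Solomyak \cite{PSS} proved its positivity for almost every projection of planar self-similar sets of this kind.

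\begin{corollary}\label{cor:pack}
Let $K\subseteq[0,1]^d$ consist of the points with a base $p$ expansion using only digits from $D\subseteq\Lambda$, and suppose $s=\log|D|<q$. Then $\pi_VK$ has positive $s$-dimensional packing measure for all $V\in G(d,k)$ outside a set of Hausdorff dimension at most $(k-1)q+\fs$.
\end{corollary}

Finally, the ergodic theorems hold in every dimension. The discrete one holds along every subgroup, and the continuous one does not need $f$ to be bounded. These are applications of Hochman's ratio ergodic theorem \cite{ratio}. Put $w_z=\nu(z+I_0)$ and $F^f(\nu)=\int_{I_0}f(t_y^*\nu)\,d\nu(y)$. For a subgroup $L\le\ZZ^d$, let $\JJ_L$ be the $\sigma$-algebra of $L$-invariant sets.

\begin{theorem}\label{th:erg}
Let $Q$ be an ECPD on $\RR^d$, and let $B_T$ be the closed ball of radius $T$ about $0$ in some norm. If $L\le\ZZ^d$ and $f\in L^1(\NMM,Q)$, then a.s.
\[ \frac{\sum_{z\in L\cap B_n}w_zf(t_z^*\nu)}{\sum_{z\in L\cap B_n}w_z}\longrightarrow\EE(f\mid\JJ_L). \]
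If $f$ is Borel and $F^{|f|}\in L^1(Q)$, then a.s.
\[ \frac1{\nu(B_T)}\int_{B_T}f(t_y^*\nu)\,d\nu(y)\longrightarrow\EE(F^f\mid\JJ_{\ZZ^d}). \]
\end{theorem}

\noindent\textbf{Outline of the Paper.} Section~\ref{sec:maps} reduces conservativity to a property of projections. Parts 1 and 2 of Theorem~\ref{th:main} are proved in Section~\ref{sec:cons}, part 3 in Section~\ref{sec:diss}, and Theorem~\ref{th:erg} in Section~\ref{sec:erg}. Three entropy lemmas are proved in Appendix~\ref{app:ent}, and Proposition~\ref{prop:unc}(2) in Appendix~\ref{app:ex}.

\section{Translation Maps}\label{sec:maps}

We work on the factor $X$ consisting of the points $\omega=(\nu,\ii_-)$. The map $M^{-1}$ descends to a measure preserving map $\sigma_-$ of $X$. Identify $\ii_-$ with the vector of $p$-adic integers $\sum_{j\ge0}p^ji_{-j}$, and define
\[ T_z(\nu,\ii_-)=(t_z^*\nu,\ \ii_-+z),\qquad z\in\ZZ^d . \]
This is a free action. The cube $z+I_{-n}(T_z\omega)$ is the cube containing $z$ in the grid of translates of $I_{-n}(\omega)$ by $p^n\ZZ^d$. The next lemma is a form of Dym's computation of the Radon--Nikodym derivative.

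\begin{lemma}\label{lem:mt}
For every Borel $f\ge0$ on $X$ and every $z\in\ZZ^d$,
\[ \int w_z\cdot f\circ T_z\,dQ=\int_{\{w_{-z}>0\}}f\,dQ . \]
\end{lemma}
\begin{proof}
The points with the same image as $\omega$ under $\sigma_-^n$ are the $T_y\omega$ with $y\in I_{-n}\cap\ZZ^d$. By adaptedness and invariance, their conditional probabilities are $w_y/\nu(I_{-n})$. Also $w_z\circ T_y=w_{y+z}/w_y$ when $w_y>0$. Hence the two functions
\[ 1_{\{z\in I_{-n}\}}\,w_z\,f\circ T_z\qquad\text{and}\qquad 1_{\{-z\in I_{-n},\ w_{-z}>0\}}\,f \]
have the same conditional expectation given $\sigma_-^n\omega$. It is $\nu(I_{-n})^{-1}\sum w_{y+z}f\circ T_{y+z}$, summed over those $y$ with $y,y+z\in I_{-n}$ and $w_y>0$. Integrate and let $n\to\infty$, recalling that $\nu$ is carried by $\bigcup I_{-n}$.
\end{proof}

The event that $\pi_V\nu$ is locally finite is $M$-invariant, so it has probability $0$ or $1$. The dichotomy in Theorem~\ref{th:main} therefore follows from the next criterion, which is of Hopf type.

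\begin{proposition}\label{prop:hopf}
If $\pi_V\nu$ is a.s.\ locally finite, then $Q$ is dissipative along $V$. If it is a.s.\ not locally finite, then $Q$ is conservative along $V$, even for Borel sets $A\subseteq X$ and the maps $T_z$.
\end{proposition}
\begin{proof}
Local finiteness means that $S_r=\sum_{z\in V_r}w_z$ is finite for every $r$.

In the first case, fix $r$ and consider the sets $A_K=\{\nu:w_0=1,\ S_r\le K\}$, whose union has full measure. If $z\in V_r$ and $\nu,t_z^*\nu\in A_K$, then $1/w_z=w_{-z}(t_z^*\nu)\le K$. Since $S_r\le K$, there are at most $K^2$ such $z$.

In the second case, fix $A$ and $r$. Let $A'$ consist of the $\omega\in A$ such that $T_z\omega\in A$ for at most $K$ vectors $z\in V_r$. Given $R$, split $V_R$ into finitely many sets, say $C$ of them, such that differences within each set lie in $V_r$. For any $\omega\in X$, each of these sets contains at most $K$ vectors $z$ with $T_{-z}\omega\in A'$. By Lemma~\ref{lem:mt},
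\[ \int_{A'}S_R\,dQ\le\int\sum_{z\in V_R}1_{A'}\circ T_{-z}\,dQ\le CK . \]
So $\pi_V\nu$ is locally finite a.e.\ on $A'$, and $Q(A')=0$ for every $K$.
\end{proof}

We use Poincar\'e recurrence in the following form. If $G$ is a measurable map into a separable metric space, then a.s.\ $G$ is a limit point of $G\circ M^n$, both as $n\to\infty$ and as $n\to-\infty$. We apply it in particular to the mass of an open tube,
\[ \Psi_V=\nu\{y:\dist(y-x,V)<1\}>0, \]
which satisfies
\begin{equation}\label{eq:tube}
\pi_V\nu\big(B(\pi_Vx,p^{-n})\big)=\nu(I_n)\cdot\Psi_V\circ M^n,\qquad n\in\ZZ .
\end{equation}
If $V$ is dissipative then $\Psi_V<\infty$ a.s. If $V$ is conservative then $\Psi_V\circ M^n=\infty$ for all sufficiently negative $n$, so $\Psi_V=\infty$ a.s. Thus
\[ \Rec_k(Q)=\bigcap_{K\ge1}\{V:Q(\Psi_V>K)>\tfrac12\}. \]
Since $\Psi_V$ is lower semicontinuous in $V$, this is a $G_\delta$ set, as in \cite{JS}.

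\subsection{Example}\label{sub:example}
Let the digits $i_n$ be independent and identically distributed, with no coordinate a.s.\ equal to $p-1$, and let $\mu$ be the law of $x$. Let $\nu$ be the normalized measure on $\bigcup I_{-n}$ whose restriction to each $I_{-n}$ is proportional to the homothetic copy of $\mu$ there. This defines a \emph{Bernoulli ECPD}, whose dimension is $H(i_0)$.

\begin{proof}[Proof of Proposition~\ref{prop:unc}(1)]
Take $p=4$ and digits uniform on $D=\{0,e_1,e_2\}$, so $s=\log_43$. Let $D_n=\sum_{j<n}4^jD$. Suppose $0\ne v\in D_n-D_n$. Almost surely every word over $D$ occurs infinitely often in $\ii_-$, so $w_{4^jv}=1$ for infinitely many $j$. Hence $\RR v$ is conservative. The vectors $4^jv+e_1$ and $4^jv+e_2$, $j\ge1$, lie in $D_{n+j}-D_{n+j}$, so the lines obtained in this way form a set without isolated points. By Baire's theorem, a $G_\delta$ set containing them is uncountable.
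\end{proof}

\section{Conservativity}\label{sec:cons}

We first treat a single subspace, and then let the subspace vary.

\subsection{Locally Finite Projections}

\begin{lemma}\label{lem:lf}
If $\eta=\pi_V\nu$ is locally finite with positive probability, then $s\le q$. If moreover $s=q$, then $\eta$ is a.s.\ a multiple of Lebesgue measure.
\end{lemma}
\begin{proof}
We work on the invariant event where $\eta$ is locally finite. By Lebesgue's differentiation theorem, at $\eta$-a.e.\ point $y$ the limit $\lim_{r\to0}r^{-q}\eta(B(y,r))$ exists in $(0,\infty]$. At $\eta$-a.e.\ point where it is finite, every box $E$ satisfies
\begin{equation}\label{eq:leb}
\frac{\eta(y+rE)}{\eta(B(y,r))}\longrightarrow\frac{|E|}{|B(0,1)|}.
\end{equation}
These statements hold a.s.\ at $y=\pi_Vx$, whose conditional law is $\pi_V\mu\le\eta$. By \eqref{eq:tube}, the sequence
\[ \big(qn+\log\nu(I_n)\big)+\log\Psi_V\circ M^n \]
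has a limit in $(-\infty,\infty]$. The last term is bounded along a subsequence, so \eqref{eq:smb} gives $s\le q$.

Suppose $s=q$. The first term is then the $n$-th ergodic sum of the function $q+\log\nu(I_1)$, which has mean zero. For an integrable function of mean zero over an ergodic system, Atkinson's theorem \cite{atkinson} says that a.e.\ point of a measurable set $A$ returns to $A$ at infinitely many times at which the ergodic sum lies in $(-1,1)$. Taking $A=\{\Psi_V\le K\}$ for all $K$, we find that the limit is a.s.\ finite. So \eqref{eq:leb} holds. For $r=p^{-n}$ its left side is $G_E\circ M^n$, where $G_E=\eta(y+E)/\eta(B(y,1))$. By Poincar\'e recurrence, a.s.\ $G_E=|E|/|B(0,1)|$ for all rational boxes $E$.
\end{proof}

Together with Proposition~\ref{prop:hopf}, this proves part 1 of Theorem~\ref{th:main} and the first assertion of part 2.

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
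The measure $\nu_1\times\dots\times\nu_d$, with the combined digits, has an invariant and adapted distribution satisfying \eqref{eq:smb} with $s=\sum s_j$. It need not be ergodic, but neither Proposition~\ref{prop:hopf} nor the first half of Lemma~\ref{lem:lf} used ergodicity beyond \eqref{eq:smb}. Apply them to the diagonal line.

For the last assertion take $p=4$ and the Bernoulli ECPD with digits uniform on $\{0,1\}$ and on $\{0,2\}$. The four differences of digits are distinct modulo $4$. So $z\mapsto z_1-z_2$ is injective on $\{z:w_z>0\}$, and no non-zero diagonal vector has $w_z>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(2)}
If $s=q=0$ then $\nu(I_n)=1$ for all $n$, so $\nu=\delta_x$ and $Q$ is flat. Let $s=q\ge1$, and suppose that the dissipative subspaces have positive measure. We show that $Q$ is flat.

Fix one dissipative $V$. Since $\pi_V\nu$ is a multiple of Lebesgue measure, $\nu(B(y,r))\le C_\nu r^q$ for all $y,r$, and hence $\nu\ll\mathcal H^q$. By \eqref{eq:tube},
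\begin{equation}\label{eq:cob}
p^{qn}\nu(I_n)=\Psi_V/\Psi_V\circ M^n ,
\end{equation}
so $\mu$ has positive upper $q$-density almost everywhere. It is therefore carried by a set of $\sigma$-finite $\mathcal H^q$ measure \cite[Theorem 6.9]{mattila}.

The Besicovitch--Federer theorem \cite[Theorem 18.1]{mattila} says that if $E$ is purely $q$-unrectifiable and $\mathcal H^q(E)<\infty$, then $\pi_{V'}E$ is Lebesgue null for a.e.\ $V'$. By Fubini's theorem, a.e.\ $\nu$ has absolutely continuous projections for a set of $V'$ of positive measure. So $\nu(E)=0$ for all such $E$, and $\mu$ is a $q$-rectifiable measure.

Consequently, at $\mu$-a.e.\ $y$ the measures $r^{-q}\mu(y+r\,\cdot)$ converge weakly, as $r\to0$, to a positive multiple of Lebesgue measure on a $q$-dimensional subspace. By the Besicovitch density theorem the same is true for $\nu$ at these points. Fix $0\le\varphi\in C_c(\RR^d)$ with $\varphi(0)>0$, and let $G=t_x\nu/\int\varphi\,d(t_x\nu)$. Then $G\circ M^n$ converges a.s.\ to a multiple of Lebesgue measure on a subspace $W$. By Poincar\'e recurrence, $G$ equals this limit. The subspace $W$ is $M$-invariant as a function of the point, hence a.s.\ constant. So $Q$ is flat. \qed

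\section{Dissipativity}\label{sec:diss}

In this section $s<q$, and we prove Theorem~\ref{th:main}(3). Conservativity produces two distant typical points $a,b$ with nearly equal projections. When the subspace is perturbed, the projection of the measure near $b$ has to contain the projection of the measure near $a$, translated by the perturbation. If there are too many conservative subspaces, the inverse theorem shows that this takes more entropy than is available near $b$.

Write $y=(y',y'')\in\RR^k\times\RR^q$, and for a $q\times k$ matrix $\theta$ put $\pi_\theta y=y''-\theta y'$. Up to permuting coordinates, the charts $\theta\mapsto\ker\pi_\theta$ cover $G(d,k)$, so it suffices to work in this one.

\subsection{Entropy Estimates}
The following three lemmas are proved in Appendix~\ref{app:ent}. The first is the local entropy averages inequality of \cite{local}, with the components taken from a reference measure.

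\begin{lemma}\label{lem:lea}
Let $\CC$ be a $\sigma$-algebra and $Y$ a random vector such that $[Y]_j$ is $\CC$-measurable. Let $\lambda$ be a probability measure and $\Phi$ a linear map of norm $O(1)$, both $\CC$-measurable. Let $K<\infty$ be the expected Kullback--Leibler divergence of the law of $Y$ given $\CC$ from $\lambda$ conditioned on the level $j$ cube of $Y$. Then for $n,l\ge1$,
\[ H([\Phi Y]_{j+n}\mid\CC)\ \ge\ \frac1l\sum_{i=j}^{j+n-1}\EE H_l(\Phi\lambda^{Y,i})-O\Big(l+\frac nl+\sqrt{Knl}\Big). \]
If $\Phi$ is the identity, the two sides are equal up to an error of the same size.
\end{lemma}

The second is an entropy form of Furstenberg's dimension conservation \cite{furst,hochman}.

\begin{lemma}\label{lem:beta}
For each $\theta$ there is $\beta(\theta)\le s$ such that $\eps_l(\theta)=\EE\big|\frac1lH_l(\pi_\theta\mu)-\beta(\theta)\big|\to0$. Moreover,
\[ H([x]_j\mid\mu,\pi_\theta x)\ge(s-\beta(\theta))j-O(1), \]
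uniformly in $j$ and in $\theta$ from a bounded set.
\end{lemma}

The third is where the integer $\fs$ comes from.

\begin{lemma}\label{lem:growth}
Let $\Theta$ be a compact set on which $\eps_l\to0$ uniformly, and let $\tau,\eps,R>0$. There is $\delta>0$ with the following property. For all large $l$ and all $\theta\in\Theta$ there is a Borel set $G(l,\theta)$ with $Q(\mu\in G(l,\theta))\ge1-\eps$, such that
\[ H_l(\pi_\theta\mu*\lambda)\ge H_l(\pi_\theta\mu)+\delta l \]
whenever $\mu\in G(l,\theta)$ and $\lambda$ is a probability measure on $[-R,R]^q$ with $H_l(\lambda)\ge(\fs+\tau)l$.
\end{lemma}

\subsection{Pairs of Points with a Common Projection}
Suppose that the bound in Theorem~\ref{th:main}(3) fails. By Frostman's lemma there are $\tau>0$, a compact set $\Theta$ of conservative parameters, and a probability measure $\kappa$ on $\Theta$, such that
\[ \kappa(B(\theta,r))=O(r^\alpha),\qquad\alpha=(k-1)q+\fs+3\tau . \]
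Passing to a compact subset of positive measure, we may assume by Egorov's theorem that $\eps_l:=\sup_\Theta\eps_l(\theta)\to0$. We may also assume that either $\beta<s$ throughout $\Theta$ or $\beta=s$ throughout $\Theta$.

Let $P_0$ be the law of $(\xi,\theta,a)$ when $\xi\in X$ has law $Q$, the point $a$ is drawn from the restricted measure $\mu_\xi$, and $\theta$ is drawn independently from $\kappa$. From now on $\mu=\mu_\xi$, and we abbreviate $[a]_j,[b]_j,[\theta]_j$ to $a_j,b_j,\theta_j$.

\begin{lemma}\label{lem:pairs}
Let $\mathcal F$ be a countable family of bounded Borel functions of probability measures on $I_0$. For infinitely many $n$ there is a random quadruple $(\xi,\theta,a,b)$ with the following properties, where $\bar\beta=\EE\beta(\theta)$ and the errors are uniform in $j$.
\begin{enumerate}
\item[(a)] The law of $(\xi,\theta,a)$ is at most $n^2P_0$.
\item[(b)] $\EE\big|\sum_{i<j}\big(F(\mu^{a,i})-\int F\,dQ\big)\big|=o(n)$ for each $F\in\mathcal F$ and $j\le n$.
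\item[(c)] $|b|=O(1)$, $|\pi_\theta(b-a)|\le p^{-n}$ and $\PP(|b'-a'|\ge c)\ge c$. Here $c>0$ and the bound on $b$ depend on neither $n$ nor $\mathcal F$.
\item[(d)] $H(b_j\mid\xi)\le sj+o(n)$ and $H(b_j\mid\xi,\theta,a)\ge(s-\bar\beta)j-o(n)$ for $j\le n$.
\item[(e)] $H([\pi_{\theta_j}b]_{2j}\mid\xi,\theta_j,b_j)\le\bar\beta j+o(n)$ for $j\le n/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The case $\beta<s$.} We use the same quadruple for all $n$. Let $(\xi,\theta,a)$ have law $P_0$, and let $b$ be a conditionally independent copy of $a$ given $(\xi,\theta,\pi_\theta a)$. Then $(\xi,\theta,b)$ also has law $P_0$. Property (a) is clear, and (b) is the mean ergodic theorem. We have $H(b_j\mid\xi)=sj$, and Lemma~\ref{lem:beta} gives
\[ H(b_j\mid\xi,\theta,a)=H(b_j\mid\xi,\theta,\pi_\theta b)\ge(s-\bar\beta)j-O(1). \]
This proves (d), and also shows that $\PP(b\ne a)>0$. As $\pi_\theta b=\pi_\theta a$, the event $b\ne a$ forces $b'\ne a'$, which gives (c). By invariance, the left side of (e) is $\iint H_j(\pi_\theta\mu)\,dQ\,d\kappa+O(1)$, which is at most $\bar\beta j+j\eps_j+O(1)$.

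\emph{The case $\beta=s$.} By Egorov's theorem there is a set $A\subseteq\{w_0=1\}\subseteq X$ of positive measure on which each of the limits
\[ \frac1m\log\nu(I_{-m})\to s,\qquad\frac1m\sum_{i=1}^mF(\mu_{\sigma_-^i\omega})\to\int F\,dQ\quad(F\in\mathcal F) \]
is uniform. Let $E_n$ be the set of $(\omega,\theta)\in A\times\Theta$ for which some $z\in\ZZ^d$ satisfies
\[ p^{n-1}<|z|\le p^n,\qquad|\pi_\theta z|\le1,\qquad T_z\omega\in A . \]
By Proposition~\ref{prop:hopf}, a.e.\ point of $A\times\Theta$ lies in infinitely many $E_n$. By the Borel--Cantelli lemma, $(Q\times\kappa)(E_n)\ge n^{-2}$ for infinitely many $n$.

For such $n$, draw $(\omega,\theta)$ from $Q\times\kappa$ conditioned on $E_n$. Let $z$ be the first vector as above in some fixed enumeration, and draw $x$ from $\mu_\omega$. Let $\rho$ be the homothety taking $I_{-n}(\omega)$ onto $I_0$, and set
\[ \xi=\sigma_-^n\omega,\qquad a=\rho(x),\qquad b=\rho(x+z). \]
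Without the conditioning, $(\xi,\theta,a)$ would have law $P_0$. This gives (a). Since $\mu^{a,i}=\mu_{\sigma_-^{n-i}\omega}$ and $\omega\in A$, we get (b). We have $1/p<|b-a|\le1$ and $|\pi_\theta(b-a)|\le p^{-n}$, so (c) holds for large $n$ because $\Theta$ is bounded.

For $0\le i\le n$, the level $i$ cube containing $b$ is $\rho(z+I_{i-n}(T_z\omega))$. Let $m_i$ be its $\nu_\xi$-mass. Since $T_z\omega\in A$, we have $\log(m_i/m_j)=s(j-i)+o(n)$ uniformly for $0\le i\le j\le n$. By Gibbs' inequality,
\[ H(b_j\mid\xi,b_i)\le\EE\log(m_i/m_j)\le s(j-i)+o(n). \]
As $H(b_0)=O(1)$ and $\bar\beta=s$, this gives (e) and the first half of (d). The second half of (d) is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(3)}
We first fix the constants. Put $\eps=c\tau/(8kq)$. Using the bound on $b$ in (c), choose $R$ so that $\zeta(b_j'-a_j')\in[-R,R]^q$ for all $j\ge0$ and all matrices $\zeta$ with entries in $[0,1]$. Let $\delta$ be given by Lemma~\ref{lem:growth}.

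For each $l$, choose a point of $\Theta$ in each level $l$ cube which meets $\Theta$, and let $\theta^\circ$ be the point chosen in the cube of $\theta$. Apply Lemma~\ref{lem:pairs} to the family of functions $\mu\mapsto H_l(\pi_{\theta^\circ}\mu)$ and $1_{G(l,\theta^\circ)}$, over all large $l$ and all chosen points. Below, $l$ is large and fixed while $n\to\infty$. The terms $o(n)$ may depend on $l$, but the constants in $O(\cdot)$ do not.

Since $\theta^\circ$ takes finitely many values, (b) gives, for every interval of integers $J\subseteq[0,n)$,
\begin{gather}
\frac1l\sum_{i\in J}\EE H_l(\pi_{\theta^\circ}\mu^{a,i})\ge\bar\beta|J|-n\eps_l-O(n/l)-o(n),\label{eq:base}\\
\EE\,\#\{i<n:\mu^{a,i}\notin G(l,\theta^\circ)\}\le\eps n+o(n).\label{eq:good}
\end{gather}
By (a), the divergence of the law of $(\xi,\theta,a)$ from $P_0$ is at most $2\log n$. By the chain rule, the same bound holds for the expected divergence after conditioning on any function of $(\xi,\theta,a)$.

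\medskip\noindent\textbf{Step 1: the coarse position of $b$ carries little information.}
Let $1\le j\le n$ and $Z=[\pi_\theta a]_j$. Apply Lemma~\ref{lem:lea} from level $0$, with $\CC=\sigma(\xi,\theta)$, $Y=a$, $\lambda=\mu$ and $\Phi=\pi_\theta$. Since \eqref{eq:base} holds for every large $l$, we obtain
\[ H(Z\mid\xi,\theta_j)\ge H(Z\mid\xi,\theta)\ge\bar\beta j-o(n). \]
Each of the pairs $(\theta_j,a_j)$ and $(\theta_j,b_j)$ determines $Z$ up to $O(1)$ possibilities. Therefore
\begin{align*}
H(b_j\mid\xi,\theta_j,a_j)&\le H(b_j\mid\xi,\theta_j,Z)+O(1)\\
&\le H(b_j\mid\xi,\theta_j)-H(Z\mid\xi,\theta_j)+O(1)\le(s-\bar\beta)j+o(n),
\end{align*}
by the first half of (d). Subtracting the second half of (d) bounds the conditional mutual information:
\begin{equation}\label{eq:mi}
I\big(b_j\,;(\theta,a)\mid\xi,\theta_j,a_j\big)=o(n).
\end{equation}

\medskip\noindent\textbf{Step 2: linearization.}
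Let $l\le j\le n/2$ and $\CC=\sigma(\xi,\theta_j,a_j,b_j)$. Put $u=b_j'-a_j'$, and define a $\CC$-measurable linear map by $\Phi(\zeta,y)=\pi_{\theta_j}y+\zeta u$. From
\[ \pi_{\theta_j}(b-a)=\pi_\theta(b-a)+(\theta-\theta_j)(b'-a')=(\theta-\theta_j)u+O(p^{-2j}) \]
we get $\Phi(\theta,a)=\pi_{\theta_j}b+\theta_ju+O(p^{-2j})$. So (e) gives $H([\Phi(\theta,a)]_{2j}\mid\CC)\le\bar\beta j+o(n)$.

Now apply Lemma~\ref{lem:lea} with $Y=(\theta,a)$ and $\lambda=\kappa\times\mu$. The divergence $K$ is the sum of the mutual information \eqref{eq:mi} and the expected divergence conditional on $(\xi,\theta_j,a_j)$ alone. Hence $K=o(n)$. We have $\Phi\lambda^{Y,i}=\pi_{\theta_j}\mu^{a,i}*\lambda_i$, where $\lambda_i$ is the image of $\kappa^{\theta,i}$ under $\zeta\mapsto\zeta u$. Since $|\theta_j-\theta^\circ|=O(p^{-l})$, we conclude that
\begin{equation}\label{eq:upper}
\frac1l\sum_{i=j}^{2j-1}\EE H_l(\pi_{\theta^\circ}\mu^{a,i}*\lambda_i)\le\bar\beta j+O(j/l)+o(n).
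\end{equation}

\medskip\noindent\textbf{Step 3: many $\lambda_i$ have large entropy.}
Call $i$ \emph{rich} if $H_l(\kappa^{\theta,i})\ge(\alpha-\tau)l$, and let $\mathcal E$ be the event $|b'-a'|\ge c$. Given $\mathcal E$, the law of $\theta$ is at most $c^{-1}n^2\kappa$, so its level $n$ entropy is at least $\alpha n-O(\log n)$. Apply the last assertion of Lemma~\ref{lem:lea} to this law, with $\CC=\sigma(\theta_0)$ and $\lambda=\kappa$. It gives
\[ \frac1l\sum_{i<n}\EE\big(H_l(\kappa^{\theta,i})\mid\mathcal E\big)\ge\alpha n-O(n/l)-o(n). \]
We always have $H_l(\kappa^{\theta,i})\le kql$. So for large $l$ and $n$,
\begin{equation}\label{eq:rich}
\EE\big(1_{\mathcal E}\cdot\#\{i<n:i\text{ is rich}\}\big)\ge\frac{c\tau n}{2kq}=4\eps n .
\end{equation}
On $\mathcal E$ we have $|u|\ge c/2$ when $l$ is large. The preimage of a level $l$ cube under $\zeta\mapsto\zeta u$ then meets $O(p^{(k-1)ql})$ level $l$ subcubes of the unit cube. Hence, on $\mathcal E$, every rich $i$ satisfies
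\[ H_l(\lambda_i)\ge(\alpha-\tau-(k-1)q)l-O(1)\ge(\fs+\tau)l . \]

\medskip\noindent\textbf{Step 4: the contradiction.}
Fix $r$ with $2^{-r}<\eps$ and put $j_0=\lfloor2^{-r}n\rfloor$. Sum \eqref{eq:upper} over $j=j_0,2j_0,\dots,2^{r-1}j_0$. The intervals $[j,2j)$ partition an interval $J\subseteq[0,n)$ which omits at most $\eps n$ indices when $n$ is large.

Consider the indices $i\in J$ such that $\mathcal E$ holds, $i$ is rich and $\mu^{a,i}\in G(l,\theta^\circ)$. By \eqref{eq:good} and \eqref{eq:rich}, their expected number is at least $\eps n$. At each of them, convolution with $\lambda_i$ raises $H_l(\pi_{\theta^\circ}\mu^{a,i})$ by at least $\delta l$, by Lemma~\ref{lem:growth}. At any other index it lowers this entropy by at most $O(1)$. With \eqref{eq:base} this yields
\[ \bar\beta|J|-n\eps_l+\delta\eps n\le\bar\beta|J|+O(n/l)+o(n). \]
Thus $\delta\eps\le\eps_l+O(1/l)$ for all large $l$. This is impossible, because $\delta$ and $\eps$ do not depend on $l$. The upper bound is proved.

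\medskip\noindent\textbf{Sharpness.}
Let $0<s<q$ and $m=\fs$. Let $W$ be spanned by the first coordinate vector $e_1$ of $\RR^k$ and the first $m$ coordinate vectors of $\RR^q$. Since $0<s<m+1$, there is a strictly positive probability vector on $\Lambda\cap W$ with entropy $s$. Let $Q$ be the corresponding Bernoulli ECPD.

As an ECPD on $W$ it is not flat, since its support has interior while $s<\dim W$. Lines in $W$ have codimension $m\le s$, so parts 1 and 2 show that $Q$ is conservative along almost every line in $W$. The matrices $\theta$ with $(e_1,\theta e_1)\in W$ form a linear space of dimension $(k-1)q+m$. For almost every such $\theta$, the subspace $\ker\pi_\theta$ contains the conservative line $\RR(e_1,\theta e_1)$, and so is conservative. \qed

\begin{proof}[Proof of Corollary~\ref{cor:pack}]
After translating $K$, we may assume that no coordinate equals $p-1$ throughout $D$. Take the Bernoulli ECPD with digits uniform on $D$, so that $\nu(I_n)=p^{-sn}$. If $V$ is dissipative, then \eqref{eq:tube} and Poincar\'e recurrence show that $\pi_V\mu$ has finite lower $s$-density almost everywhere. A set carrying such a measure has positive $s$-dimensional packing measure \cite[Theorem 6.11]{mattila}.
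\end{proof}

\section{Ergodic Theorems}\label{sec:erg}

\subsection{Non-Singular Actions}
For a non-singular action $(T_z)$ on a standard probability space $(X,P)$, define operators on $L^1(P)$ by $\int\widehat T_zh\cdot\varphi\,dP=\int h\cdot\varphi\circ T_{-z}\,dP$ for bounded $\varphi$. The following is \cite[Theorems 1 and 2]{ratio}, applied to each ergodic component.

\begin{theorem}[Hochman]\label{th:ratio}
Let $L\le\ZZ^d$ act freely and non-singularly on $(X,P)$. Let $h\in L^1(P)$, let $g\ge0$ be bounded, and let $t>0$. Then a.e.\ on $\{g>0\}$,
\[ \frac{\sum_{L\cap B_n}\widehat T_zh}{\sum_{L\cap B_n}\widehat T_zg}\to\frac{\EE_P(h\mid\JJ_L)}{\EE_P(g\mid\JJ_L)},\qquad
\frac{\sum_{L\cap B_{n+t}\setminus B_{n-t}}\widehat T_zg}{\sum_{L\cap B_n}\widehat T_zg}\to0 . \]
\end{theorem}

\subsection{Proof of Theorem~\ref{th:erg}}
Let $P=\sum_{z\in L}c_zT_zQ$ on $X$, where the $c_z$ are positive and sum to $1$. The action of $L$ is free and non-singular for $P$, and $g=dQ/dP$ is bounded. If $\varphi$ is bounded and vanishes off $\{w_0>0\}$, then Lemma~\ref{lem:mt} gives
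\[ \int w_z\,(f\circ T_z)\,\varphi\,dQ=\int f\cdot\varphi\circ T_{-z}\,dQ . \]
So $\widehat T_z(fg)=g\,w_z\,f\circ T_z$ holds $Q$-a.e. Theorem~\ref{th:ratio}, with $h=fg$, now gives the discrete theorem on $X$. If $f$ depends only on $\nu$, then so does the limit, which is therefore also the conditional expectation on the invariant sets of $\NMM$.

For the continuous theorem take $L=\ZZ^d$, and note that $\int_{z+I_0}f(t_y^*\nu)\,d\nu(y)=w_zF^f(t_z^*\nu)$. Let $n=\lfloor T\rfloor$, and fix an integer $t>1+\operatorname{diam}I_0$. The integral over $B_T$ differs from $\sum_{z\in B_n}w_zF^f(t_z^*\nu)$ by at most
\[ \sum_{z\in B_{n+t}\setminus B_{n-t}}w_zF^{|f|}(t_z^*\nu). \]
By the second limit in Theorem~\ref{th:ratio}, the sums $\sum_{B_{n\pm t}}w_z$ are asymptotic to $\sum_{B_n}w_z$, and hence to $\nu(B_T)$. The discrete theorem for $F^{|f|}$, at the radii $n+t$ and $n-t$, then shows that the displayed sum is $o(\nu(B_T))$. The discrete theorem for $F^f$ finishes the proof. \qed

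\appendix
\section{Proofs for Section~\ref{sec:diss}}\label{app:ent}

\subsection{Preliminaries}
For a compactly supported probability measure $\lambda$, put $h_{i,m}(\lambda)=\frac1m(H_{i+m}(\lambda)-H_i(\lambda))$. This is the mean of $\frac1mH_m$ over the level $i$ components. If $\Phi$ is linear of norm $O(1)$, then $[Y]_i$ determines $[\Phi Y]_i$ up to $O(1)$ possibilities. Conditioning on $[Y]_i$ therefore gives
\begin{equation}\label{eq:onestep}
h_{i,m}(\Phi\lambda)\ge\frac1m\int H_m(\Phi\lambda^{y,i})\,d\lambda(y)-O(1/m).
\end{equation}
If the support of $\lambda$ has diameter $O(p^{-j})$, then telescoping gives
\begin{equation}\label{eq:tele}
\sum_{i=j}^{j+n-1}h_{i,m}(\lambda)=H_{j+n}(\lambda)+O(m).
\end{equation}

We next recall the inverse theorem \cite[Theorem 2.8]{inverse}, which is stated for $p=2$. Let $U$ be a subspace. A measure $\lambda$ is \emph{$(U,\eps)$-concentrated} if the $\eps$-neighborhood of some translate of $U$ has mass at least $1-\eps$. It is \emph{$(U,\eps,m)$-saturated} if $\frac1mH_m(\lambda)\ge\frac1mH_m(\pi_U\lambda)+\dim U-\eps$.

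\begin{theorem}[Hochman]\label{th:inv}
Let $p=2$. For all $R,\eps>0$ and $m\ge1$ there is $\delta>0$ such that the following holds for all large $l$. If $\eta,\lambda$ are probability measures on $[-R,R]^q$ and $H_l(\eta*\lambda)<H_l(\eta)+\delta l$, then there are subspaces $U_0,\dots,U_l$ such that, with probability greater than $1-\eps$, the component $\eta^{x,i}$ is $(U_i,\eps,m)$-saturated and $\lambda^{y,i}$ is $(U_i,\eps)$-concentrated. Here $i$ is uniform in $\{0,\dots,l\}$, $x\sim\eta$ and $y\sim\lambda$.
\end{theorem}

\begin{corollary}\label{cor:inv}
Let $p\ge2$ and $R,\gamma>0$. For every large $m$ there is $\delta>0$ such that the following holds for all large $l$. If $\eta,\lambda$ are probability measures on $[-R,R]^q$ and $H_l(\eta*\lambda)<H_l(\eta)+\delta l$, then for all but $\gamma l$ indices $i<l$ there is an integer $d_i$ with
\[ h_{i,m}(\lambda)-\gamma\le d_i\le h_{i,m}(\eta)+\gamma . \]
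\end{corollary}
\begin{proof}
For $p=2$, apply Theorem~\ref{th:inv} with $\eps=2^{-m}$ and put $d_i=\dim U_i$. Saturated components have $\frac1mH_m\ge d_i-\eps$, and concentrated ones have $\frac1mH_m\le d_i+O(1/m)$. By Markov's inequality, for all but a proportion $\sqrt\eps$ of the levels, the remaining components have total probability at most $\sqrt\eps$. Averaging over components gives the claim.

For general $p$, the quantity $h_{i,m}$ is within $O(1/m)$ of its dyadic counterpart with parameters $\lfloor i\log_2p\rfloor$ and $\lfloor m\log_2p\rfloor$. Likewise $\frac1lH_l$ is within $O(1/l)$ of its counterpart at level $\lfloor l\log_2p\rfloor$. Since $i\mapsto\lfloor i\log_2p\rfloor$ is injective, the claim follows from the dyadic case with a smaller $\gamma$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:lea}]
Let $\tilde\lambda$ be the law of $Y$ given $\CC$. By \eqref{eq:onestep} and \eqref{eq:tele},
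\[ H([\Phi Y]_{j+n}\mid\CC)\ge\frac1l\sum_{i=j}^{j+n-1}\EE H_l(\Phi\tilde\lambda^{Y,i})-O(l+n/l), \]
with equality up to $O(l)$ if $\Phi$ is the identity. Let $\Delta_i$ be the total variation distance between the weights which $\tilde\lambda^{Y,i}$ and $\lambda^{Y,i}$ give to the level $l$ cubes. There are $p^{O(l)}$ such cubes, so
\[ \big|H_l(\Phi\tilde\lambda^{Y,i})-H_l(\Phi\lambda^{Y,i})\big|=O(1+l\Delta_i). \]
By the chain rule, the expected divergences between these weights sum to at most $K$ as $i\ge j$ runs over one residue class modulo $l$. Pinsker's inequality gives $\sum_i\EE\Delta_i^2=O(Kl)$. By Cauchy--Schwarz, $\sum_{i=j}^{j+n-1}\EE\Delta_i=O(\sqrt{Knl})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
Write $\pi=\pi_\theta$ and $e_n=\EE H_n(\pi\mu)\le sn+O(1)$, and let $\beta=\limsup e_n/n$. For each $\mu$, \eqref{eq:onestep} and \eqref{eq:tele} give
\[ \frac1nH_n(\pi\mu)\ge\EE\Big(\frac1n\sum_{i<n}\frac1lH_l(\pi\mu^{x,i})\,\Big|\,\mu\Big)-O\Big(\frac1l+\frac ln\Big). \]
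By the ergodic theorem, the conditional expectation tends to $e_l/l$ in $L^1$. Choosing large $l$ with $e_l/l$ close to $\beta$, we get $\EE(\beta-\frac1nH_n(\pi\mu))_+\to0$. The upper limit of the means is $\beta$, so convergence in $L^1$ follows.

For $n\ge j$, the chain rule and invariance give
\[ H([x]_j\mid\mu,[\pi x]_n)=sj+e_{n-j}-e_n+O(1). \]
As $n\to\infty$, the left side decreases to $H([x]_j\mid\mu,\pi x)$. Since $e_n/n\to\beta$, we have $\liminf_n(e_n-e_{n-j})\le\beta j$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Enlarge $R$ so that all the measures $\eta=\pi_\theta\mu$ are supported in $[-R,R]^q$. Choose $\gamma>0$ with $s+2\gamma<\fs+1$ and $(2q+1)\gamma<\tau$. Write $\beta=\beta(\theta)$. By \eqref{eq:onestep} and invariance, $\EE(\beta-h_{i,m}(\eta))_+\le\eps_m(\theta)+O(1/m)$ for every $i$. Combining this with \eqref{eq:tele} gives
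\[ \frac1l\sum_{i<l}\EE(h_{i,m}(\eta)-\beta)_+\le\eps_m(\theta)+\eps_l(\theta)+O(1/m+m/l). \]
Fix $m$ large enough for Corollary~\ref{cor:inv}, and so large that the right side is below $\eps\gamma^2$ for all large $l$ and all $\theta\in\Theta$. Take $\delta$ from that corollary.

Let $G(l,\theta)$ be the set of $\mu$ such that $h_{i,m}(\eta)\le s+\gamma$ for all but $\gamma l$ indices $i<l$. Since $\beta\le s$, Markov's inequality shows that it has probability at least $1-\eps$. Suppose that $\mu\in G(l,\theta)$ and $H_l(\eta*\lambda)<H_l(\eta)+\delta l$. For all but $2\gamma l$ indices, the integer $d_i$ exists and is at most $s+2\gamma$, hence at most $\fs$. For these indices $h_{i,m}(\lambda)\le\fs+\gamma$, and for the others $h_{i,m}(\lambda)\le q$. By \eqref{eq:tele},
\[ \frac1lH_l(\lambda)\le\fs+(2q+1)\gamma+O(m/l)<\fs+\tau \]
for large $l$, as required.
\end{proof}

\section{Proof of Proposition~\ref{prop:unc}(2)}\label{app:ex}

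We construct a random function $h$ such that $u\mapsto u+th(u)$ maps Lebesgue measure to at most Lebesgue measure, for a perfect set of $t$. The required measures live on its graph. The values of $t$ are added one at a time.

Write $[N]=\{0,\dots,N-1\}$. A \emph{pattern} is a function $Y:[N]\to\ZZ$, where $N=p^\ell$. A number $t\in\ZZ[1/p]$ is \emph{good} for $Y$ if the numbers $X+tY(X)$, $X\in[N]$, are integers and are distinct modulo $N$.

\begin{lemma}\label{lem:pattern}
Let $\Gamma$ be a finite set of good numbers for $Y$, let $t_0\in\Gamma$, and let $\eps>0$. For all large $a$, with $L=a^2$, there are a set $J\subseteq[L]$ with $|J|\ge(1-\eps)L$ and a pattern $Y':[N^L]\to\ZZ$ with the following properties. The elements of $\Gamma\cup\{t_0+N^{-a}\}$ are good for $Y'$. We have $|Y'|=O(N^{L+a})$ as $a\to\infty$. Finally, for all but a proportion $\eps$ of the numbers $X=\sum_{i<L}X_iN^i$,
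\begin{equation}\label{eq:pattern}
Y'(X)=\sum_{i\in J}N^iY(X_i).
\end{equation}
\end{lemma}
\begin{proof}
We will choose $J\subseteq[a,L)$. Put $Y_i=Y$ for $i\in J$ and $Y_i=0$ otherwise, and let
\[ Y'(X)=\sum_{i<L}N^i\big(Y_i(X_i)+N^aW_i\big), \]
with corrections $W_i=W_i(X_0,\dots,X_i)\in[N]$ to be chosen. Take $a$ so large that $tN^a\in N\ZZ$ for all $t\in\Gamma$. If the lowest digit at which two values of $X$ differ is the $i$-th, then the corresponding values of $X+tY'(X)$ differ modulo $N^{i+1}$. So $\Gamma$ remains good for any choice of corrections.

Let $t'=t_0+N^{-a}$ and $d_j(X_j)=X_j+t_0Y_j(X_j)$. The set $\mathcal T_i$ of all sums $\sum_{j<i}N^jd_j(X_j)$ is a complete residue system modulo $N^i$. The integers $S_i=\sum_{j<i}N^j(X_j+t'Y_j(X_j)+t'N^aW_j)$ satisfy
\[ S_{i+1}\equiv\big(S_i+N^{i-a}Y_i(X_i)+N^iW_i\big)+N^id_i(X_i)\pmod{N^{i+1}}, \]
with equality if $W_i=0$. Choose the unique $W_i\in[N]$ for which the bracket is congruent modulo $N^{i+1}$ to an element of $\mathcal T_i$. If $S_i$ runs through all residues modulo $N^i$, then for each fixed $X_i$ this element runs through $\mathcal T_i$. So $S_{i+1}$ runs through all residues modulo $N^{i+1}$. Since $S_L=X+t'Y'(X)$, the number $t'$ is good.

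Take $X$ uniformly at random. Say that step $i$ \emph{fails} if $S_i\in\mathcal T_i$ but $S_i+N^{i-a}Y_i(X_i)\notin\mathcal T_i$. If no step fails, then inductively $S_i\in\mathcal T_i$ and $W_i=0$ for all $i$, so \eqref{eq:pattern} holds. Only steps $i\ge a$ can fail. Since $S_i$ is an injective function of $X_0,\dots,X_{i-1}$, the probability of failure is at most the maximum over $y\in Y([N])$ of $\PP(S+N^{i-a}y\notin\mathcal T_i)$, where $S$ is uniform in $\mathcal T_i$.

Perform this addition in the digit sets $d_j([N])$, starting with carry $y$ at position $i-a$. All carries are bounded by a constant $C=C(N,Y,t_0)$, and the sum lies in $\mathcal T_i$ if the carry vanishes by position $i$. Choose $b$ with $N^b\ge2C$. At positions outside $J$ the digit set is $[N]$, so a run of $b$ such positions kills the carry with conditional probability at least $\frac12$. Let $m=\lceil2b/\eps\rceil$ and $J=\{i\in[a,L):(i\bmod m)\ge b\}$. The probability that some step fails is then at most $a^22^{2-a/m}$. For large $a$ this is less than $\eps$, and $|J|\ge(1-\eps)L$.
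\end{proof}

\noindent\textbf{Random functions.}
Let $\Sigma$ be the $p$-adic solenoid, the compact group of two-sided expansions $\sum_{j\in\ZZ}x_jp^j$. It contains $\RR$. Let $x\in\Sigma$ and $\phi\in\varprojlim\ZZ/\ell\ZZ$ be independent and Haar distributed. For a pattern $Y$ on $[p^\ell]$, let $X^{(j)}(x)=\sum_{i<\ell}x_{j+i}p^i$ and
\[ h_{\phi,x}(u)=\sum_{j\equiv\phi\bmod\ell}p^j\big(Y(X^{(j)}(x+u))-Y(X^{(j)}(x))\big),\qquad u\in\RR . \]
The series converges a.s., since $x$ and $x+u$ share all high enough digits. We have
\begin{equation}\label{eq:cocycle}
\begin{gathered}
h_{\phi,x+u}(v)=h_{\phi,x}(u+v)-h_{\phi,x}(u),\qquad h_{\phi,x+u}(-u)=-h_{\phi,x}(u),\\
h_{\phi+1,px}(pu)=p\,h_{\phi,x}(u).
\end{gathered}
\end{equation}
Let $t$ be good and $j\equiv\phi$. Consider the interval of length $p^j$ on which $x+u$ has the same digits as $x$ from position $j$ upwards. On it, $u+th(u)$ is uniformly distributed modulo $p^j$. Letting $j\to\infty$ gives
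\begin{equation}\label{eq:dom}
\int\varphi(u+th(u))\,du\le\int\varphi(u)\,du\qquad\text{for all }0\le\varphi\in C_c(\RR).
\end{equation}

Let $h'$ be the function built from the pattern $Y'$ of Lemma~\ref{lem:pattern}. We claim that for each $u$, $h'(u)\to h(u)$ in probability as $\eps\to0$ and $a\to\infty$. Take $K$ large, and then $\eps$ small and $a$ large. With probability close to $1$, the following all hold:
\begin{itemize}
\item $x$ and $x+u$ agree above position $K$;
\item the block of length $L\ell$ containing position $0$ extends at least $2a\ell$ positions each way;
\item \eqref{eq:pattern} holds on this block for both $x$ and $x+u$;
\item its sub-blocks which meet $[-K,K]$ have indices in $J$.
\end{itemize}
On this event $h'(u)-h(u)=O(p^{-K}+N^{-a})$, where the second term accounts for the lower blocks of length $L\ell$. This proves the claim.

Start with $Y=1_{\{0\}}$ on $[p^2]$ and $\Gamma=\{0\}$. The corresponding $h$ is a.s.\ not affine, because its averages over $p^2$ suitable consecutive intervals are not in arithmetic progression. Apply Lemma~\ref{lem:pattern} repeatedly, with $a\to\infty$, using each number ever added to $\Gamma$ infinitely often as $t_0$. The closure $\Gamma^*$ of the set of numbers obtained is perfect.

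By the claim, the successive changes in $h$ can be made so small that the functions converge for a.e.\ $(\phi,x,u)$. Affine functions form a closed set for local convergence in measure, so we can also ensure that the limit, again denoted $h$, is not affine with positive probability. It satisfies \eqref{eq:cocycle} almost everywhere. By Fatou's lemma it a.s.\ satisfies \eqref{eq:dom} for all $t\in\Gamma^*$.

\medskip\noindent\textbf{The distribution.}
Let $y\in\Sigma$ be a further independent Haar point, and let $i_n=(x_{-n},y_{-n})$. Write $\{x\},\{y\}$ for the fractional parts. Let $\tilde\nu$ be the image of Lebesgue measure under
\[ \gamma(u)=(\{x\}+u,\ \{y\}+h(u)), \]
and let $\nu=\tilde\nu^*$. By \eqref{eq:cocycle}, the map $(\phi,x,y)\mapsto(\phi+1,px,py)$ induces $M$. So the law of $(\nu,\ii)$ is invariant. Also $\bigcup I_{-n}=\RR^2$ a.s.

We check adaptedness. For a.e.\ $u$, the map $S_u(\phi,x,y)=(\phi,x+u,y+h(u))$ preserves probability. For a.e.\ $u$ the point $\gamma(u)$ lies in a unit lattice square of positive mass, so $\tilde\nu(I_0)>0$ a.s. The map $S_u$ sends the event $\{\gamma(u)\in I_0\}$ onto $\{\gamma(-u)\in I_0\}$. On the former event it fixes $(\tilde\nu,\ii_-)$ and moves the marked point $\gamma(0)$ to $\gamma(u)$. Integrating over $u$ gives, for $G\ge0$,
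\[ \EE\int_{I_0}G(\tilde\nu,\ii_-,v)\,d\tilde\nu(v)=\EE\big(\tilde\nu(I_0)\,G(\tilde\nu,\ii_-,\gamma(0))\big). \]
Thus, given $(\nu,\ii_-)$, the marked point has law $\nu|_{I_0}$.

Almost every ergodic component of an invariant adapted distribution is adapted, because invariant events are $(\nu,\ii_-)$-measurable up to null sets (see \cite{furst}). Choose a component for which $\nu$ is a.s.\ not carried by a line, and for which the almost sure properties above hold. Its projection to the first axis is a multiple of Lebesgue measure, so \eqref{eq:cob} holds with $q=1$ and its dimension is $1$. It is not flat. By \eqref{eq:dom} and Proposition~\ref{prop:hopf}, it is dissipative along the line $\{v_1+tv_2=0\}$ for every $t\in\Gamma^*$. \qed

\end{document}
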